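\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\K}{\mathrm{K}^n_{r_1 r_2}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sign}{sign}

\title[The toric degeneration of Kronecker moduli spaces]{A short proof of the toric degeneration of Kronecker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

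\begin{document}
\begin{abstract}
Kalashnikov proved that primitive semi-standard tableaux pairs index a finite SAGBI basis for the semi-invariants of a Kronecker quiver, and that the moduli space degenerates to the normal toric variety of an intersection of two Gelfand--Cetlin polytopes. We give a short proof whose only input from invariant theory is the standard monomial basis of the Grassmannian. Finiteness and normality follow by deleting columns of tableaux. The leading monomials, which the original proof imports from work of Heuberger and Kalashnikov, are found by completing a square.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The Grassmannian degenerates to the toric variety of a Gelfand--Cetlin polytope \cite{GL}. One explanation is that the leading monomials of its coordinate ring are recorded by rectangular semi-standard tableaux. Kalashnikov \cite{K}, building on joint work with Heuberger \cite{HK}, extended this degeneration to Kronecker moduli spaces. Here we derive that theorem from the Grassmannian case in a few elementary steps.

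Fix positive integers $n,r_1,r_2$. A representation of the $n$-arrow Kronecker quiver with dimension vector $(r_1,r_2)$ is a tuple of matrices
\[A_i=(x^i_{jk}),\qquad 1\le i\le n,\quad 1\le j\le r_2,\quad 1\le k\le r_1.\]
The group $\GL(r_1)\times\GL(r_2)$ acts by $A_i\mapsto g_2A_ig_1^{-1}$, and the Kronecker moduli space $\K$ is the GIT quotient for the character $\theta=(-r_2,r_1)$. Write $\CC[x]$ for the polynomial ring in the $x^i_{jk}$. The ring of semi-invariants is
\[R:=\CC[x]^{\SL(r_1)\times\SL(r_2)}.\]
Its part of degree $mr_1r_2$ is the space of semi-invariants of weight $m\theta$, so $\K=\Proj R$.

The results are stated in terms of the linked tableaux of \cite{HK}. All our tableaux are rectangular. A tableau $T^+$ has $r_2$ rows and double labels $ik$, and a tableau $T^-$ has $r_1$ rows and double labels $ij$. Labels are ordered lexicographically, and \emph{semi-standard} means weakly increasing along rows and strictly increasing down columns. A box has \emph{type} $(i,j,k)$ if it lies in row $j$ of $T^+$ with label $ik$, or in row $k$ of $T^-$ with label $ij$. The monomial $\Mon(T^\pm)$ has one factor $x^i_{jk}$ for each box of type $(i,j,k)$. It gives the content of every row, so it determines a semi-standard tableau.

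A \emph{semi-standard pair} is a pair $T=(T^+,T^-)$ of semi-standard tableaux with the same monomial. Equivalently, the two tableaux admit a \emph{link}, which is a type-preserving bijection between their boxes. We denote the monomial by $\Mon(T)$ and its exponent vector by $v_T\in M:=\ZZ^{nr_1r_2}$. A non-empty semi-standard pair is \emph{primitive} if its monomial is not the product of the monomials of two non-empty semi-standard pairs. For instance, with $n=3$ and $r_1=r_2=2$, the pair
\begin{equation}\label{eq:example}
\ytableausetup{centertableaux}
T^+=\begin{ytableau}11&22\\21&32\end{ytableau}\qquad
T^-=\begin{ytableau}11&22\\21&32\end{ytableau}
\end{equation}
is primitive, with monomial $x^1_{11}x^2_{12}x^2_{21}x^3_{22}$.

\begin{thm}[see Theorem \ref{thm:finite}]\label{thm:A}
For all $n,r_1,r_2$, the number of primitive pairs is finite. The vectors $v_T$ of the semi-standard pairs span a finitely generated cone, and they are all of its lattice points.
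\end{thm}

Each semi-standard pair gives a semi-invariant $f_T$ (Definition \ref{def:f}). Let $P_{r,m}$ denote the Gelfand--Cetlin polytope of $\Gr(r,m)$, in the coordinates of \S\ref{sec:grass}.

\begin{thm}[see Theorem \ref{thm:degeneration}]\label{thm:B}
The $f_T$ with $T$ primitive form a finite SAGBI basis of $R$. This basis gives a flat degeneration of $\K$ to the normal toric variety whose fan is the normal fan of
\[P:=r_2P_{r_1,nr_2}\cap r_1P_{r_2,nr_1}.\]
\end{thm}

These are the main results of \cite{K} (Theorems 3.4 and 3.9, with Corollaries 3.5 and 3.8). We do not assume that $r_1$ and $r_2$ are coprime. In the coprime case, \cite[\S2.2]{K} interprets $R$ as the Cox ring of $\K$.

The proof in \cite{K} has two ingredients, and we replace both.
\begin{enumerate}
\item Semi-standardness is translated there into a system of linear inequalities, to which Gordan's lemma is applied. We write down no inequalities. Instead we use the fact that a semi-standard tableau stays semi-standard when columns are deleted.
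\item The passage from tableaux to the ring $R$ is the leading monomial theorem of \cite{HK}, quoted as \cite[Theorem 2.7]{K}. This is the substantial step. The polynomial $f_T$ is an alternating sum over two interacting permutations, and one must show that $\Mon(T)$ is its largest term and does not cancel. We choose a quadratic weight for which the interaction is minus a sum of squares. A second sum of squares shows that all terms of top weight have the same sign.
\end{enumerate}
No result of \cite{HK} or \cite{K} is used. In particular, we need neither straightening laws for linked tableaux nor the spanning theorem of Domokos--Zubkov \cite{DZ}.

The polynomials $f_T$ come from \cite{DZ}. Their description by linked tableaux and the formula for their leading monomials are due to \cite{HK}. The same double sums appear in work of Tange \cite{T} and Dent--Tange \cite{DT}, who restrict to admissible links and obtain bases of highest weight vectors using Specht modules and good filtrations. The idea of intersecting two Gelfand--Cetlin cones is from \cite{K}, where weights of product form are also applied to single minors \cite[\S4.3]{K}. Our use of Dickson's lemma is the usual one for linear Diophantine systems. The main contribution of this paper is the proof of Proposition \ref{prop:square}.

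\subsection*{Plan of the paper}
The background is collected in \S\ref{sec:review}, and both theorems are proved in \S\ref{sec:main}. The remaining sections are complements: \S\ref{sec:orders} shows that our weight can be replaced by any diagonal term order, and \S\ref{sec:examples} works through two small examples.

\section{Semi-invariants and linked tableaux}\label{sec:review}
\subsection{Weights and SAGBI bases}
A \emph{weight} $\omega$ assigns a real number to each variable, and is extended additively to monomials. The initial form $\ini_\omega(f)$ is the sum of the terms of $f$ of largest weight, and $\ini_\omega(R)$ is the span of the initial forms of elements of $R$. A subset of $R$ is a \emph{SAGBI basis} for $\omega$ if its initial forms are non-zero multiples of monomials and generate the algebra $\ini_\omega(R)$. For a term order, one makes the same definition with leading monomials $\LM(f)$.

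We will use the rearrangement inequality in the following form.

\begin{lem}\label{lem:rearr}
Let $a_1\le\dots\le a_r$, and let $u$ be a permutation of $\{1,\dots,r\}$. Then $\sum_j a_j(u(j)-j)\le0$, with equality only if $a_{u(j)}=a_j$ for all $j$.
\end{lem}
\begin{proof}
We have $\sum_j a_ju(j)=\sum_j j\,a_{u^{-1}(j)}$. Sort the sequence $(a_{u^{-1}(j)})_j$ into $(a_j)_j$ by swapping adjacent entries that are out of order. Each swap strictly increases this sum.
\end{proof}

\subsection{The two Grassmannians}\label{sec:grass}
Arrange the variables into the matrices
\[X^+:=[A_1\mid\dots\mid A_n],\qquad X^-:=[A_1^t\mid\dots\mid A_n^t].\]
Thus $x^i_{jk}$ is in row $j$ and column $ik$ of $X^+$, and in row $k$ and column $ij$ of $X^-$. A column of a semi-standard tableau $T^\pm$ indexes a maximal minor of $X^\pm$, and its monomial is the diagonal term of that minor. A term order is \emph{diagonal} if this is the leading term for every maximal minor of $X^+$ and of $X^-$.

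Let $S^\pm\subset M$ be the set of exponent vectors of semi-standard tableaux $T^\pm$, including the empty tableau. Then
\[S:=S^+\cap S^-=\{v_T: T\text{ a semi-standard pair}\}.\]
Let $C^+,C^-,C$ be the real cones spanned by $S^+,S^-,S$. The cone $C^\pm$ is generated by the finitely many exponent vectors of one-column tableaux. The convex hull of these vectors is the Gelfand--Cetlin polytope $P_{r_2,nr_1}$ in the case of $C^+$, and $P_{r_1,nr_2}$ in the case of $C^-$.

We quote the classical standard monomial theorem \cite[Corollary 3.1.9 and Theorem 3.2.1]{St}: \emph{the $\SL(r)$-invariant polynomials in the entries of an $r\times m$ matrix have a basis indexed by the rectangular semi-standard tableaux with $r$ rows and labels in $\{1,\dots,m\}$, where a tableau corresponds to the product of the maximal minors indexed by its columns.}

\begin{lem}\label{lem:upper}
The sets $S^+$, $S^-$ and $S$ are closed under addition. For any diagonal term order and any non-zero $f\in R$, the exponent vector of $\LM(f)$ lies in $S$.
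\end{lem}
\begin{proof}
Fix a diagonal term order (one is exhibited in \S\ref{sec:square}). For the matrix $X^+$, the basis element indexed by $T^+$ has leading monomial $\Mon(T^+)$. These monomials are distinct, so $S^+$ is exactly the set of leading exponents of the algebra $\CC[x]^{\SL(r_2)}$. Likewise $S^-$ is the set of leading exponents of $\CC[x]^{\SL(r_1)}$. Leading exponents add under multiplication, and $R$ lies in both algebras.
\end{proof}

\subsection{The semi-invariant of a pair}
Let $T$ be a semi-standard pair. In either tableau, the boxes of a given type are consecutive in a single row. We always use the link that matches them \emph{from left to right}, and so regard $T^+$ and $T^-$ as two arrangements of one set of boxes. For a box $b$, let $(i_b,j_b,k_b)$ be its type and $c^\pm_b$ the number of its column in $T^\pm$. By the choice of link,
\begin{equation}\label{eq:delta}
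\delta_b:=c^+_b-c^-_b\quad\text{depends only on the type of $b$.}
\end{equation}
Let $W^\pm$ be the group of permutations of the boxes that preserve each column of $T^\pm$.

\begin{mydef}\label{def:f}
The semi-invariant of $T$ is
\[f_T:=\sum_{u\in W^+,\ w\in W^-}\sign(u)\sign(w)\,m_{u,w},\qquad
m_{u,w}:=\prod_b x^{i_b}_{j_{ub},\,k_{wb}}.\]
\end{mydef}
For fixed $w$, the sum over $u$ is a product of determinants, each formed from $r_2$ columns of $X^+$ (possibly with repetition). Hence $f_T$ is $\SL(r_2)$-invariant. By symmetry it is $\SL(r_1)$-invariant, so $f_T\in R$.

\section{The main theorem}\label{sec:main}
\subsection{Deleting columns}
Recall Dickson's lemma \cite{D}: a subset of $\NN^d$ is finite if no two of its elements are comparable in the coordinatewise order.

\begin{thm}\label{thm:finite}\leavevmode
\begin{enumerate}
\item There are finitely many primitive pairs. Their exponent vectors generate the monoid $S$, and hence the cone $C$.
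\item We have $C=C^+\cap C^-$ and $C\cap M=S$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Encode a pair by the number of times each possible column occurs in $T^+$ and in $T^-$. If the code of a non-empty pair $U\ne T$ is at most the code of $T$, delete the columns of $U^\pm$ from $T^\pm$. This leaves two non-empty semi-standard tableaux, each with monomial $\Mon(T)/\Mon(U)$, so $T$ is not primitive. By Dickson's lemma there are finitely many primitive pairs. They generate $S$ by induction on the number of boxes.

(2) Let $v\in C^+\cap M$. As $C^+$ is rational, some positive integer multiple $mv$ lies in $S^+$. In the corresponding tableau, the multiplicity of each label in each row is divisible by $m$, so the columns come in blocks of $m$ equal columns. Keeping one column from each block shows that $v\in S^+$. The same argument applies to $C^-$. Thus $S$ is the set of lattice points of the rational polyhedral cone $C^+\cap C^-$, and such a cone is spanned by its lattice points.
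\end{proof}

\subsection{Completing the square}\label{sec:square}
Put $N:=r_1+r_2$, and define a weight by
\[\omega(x^i_{jk}):=(Ni+j)(Ni+k).\]
The two factors are the labels $ij$ and $ik$ read as numbers in base $N$. On $X^+$, this weight is $j(Ni+k)$ plus a function of the column, and $Ni+k$ strictly increases from left to right. By Lemma \ref{lem:rearr}, the initial form of each maximal minor is its diagonal term, and the same holds for $X^-$. So every term order refining $\omega$ is diagonal.

\begin{prop}\label{prop:square}
For every semi-standard pair $T$, the initial form $\ini_\omega(f_T)$ is a positive integer multiple of $\Mon(T)$.
\end{prop}
\begin{proof}
Subtract from each label the number of its row:
\[\lambda_b:=(Ni_b+k_b)-j_b,\qquad \mu_b:=(Ni_b+j_b)-k_b.\]
One step down a column raises the row number by $1$ and the label by at least $1$. So $\lambda$ weakly increases down the columns of $T^+$, and $\mu$ weakly increases down the columns of $T^-$.

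Fix $u\in W^+$ and $w\in W^-$, and set $s_b:=j_{ub}-j_b$ and $t_b:=k_{wb}-k_b$. All sums below run over the boxes. Since $u$ is a permutation, $\sum(j_b+s_b)^2=\sum j_b^2$, that is, $\sum j_bs_b=-\frac12\sum s_b^2$. Similarly $\sum k_bt_b=-\frac12\sum t_b^2$. Therefore
\begin{equation}\label{eq:square}
\begin{aligned}
\omega(m_{u,w})-\omega(\Mon(T))
&=\sum\bigl((\lambda_b+j_b)s_b+(\mu_b+k_b)t_b+s_bt_b\bigr)\\
&=\sum\lambda_bs_b+\sum\mu_bt_b-\frac12\sum(s_b-t_b)^2.
\end{aligned}
\end{equation}
The first two sums in the last line are at most $0$, by Lemma \ref{lem:rearr} applied to each column. Hence no term of $f_T$ has larger weight than $\Mon(T)$.

Suppose that \eqref{eq:square} is zero. Then $\lambda_{ub}=\lambda_b$, $\mu_{wb}=\mu_b$ and $s_b=t_b$ for all $b$. Any two values of $k-j$ differ by less than $N$, so each of $\lambda$ and $\mu$ determines both $i$ and $k-j$. It follows that $ub$ and $wb$ both have type $(i_b,\,j_b+s_b,\,k_b+s_b)$. In particular
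\[m_{u,w}=\prod_b x^{i_{ub}}_{j_{ub},\,k_{ub}}=\Mon(T).\]

It remains to find the sign of this term. By \eqref{eq:delta} we have $\delta_{ub}=\delta_{wb}$. Since $c^+_b=c^+_{ub}$ and $c^-_b=c^-_{wb}$,
\[\sum\delta_b\delta_{ub}=\sum c^+_{ub}\delta_{ub}-\sum c^-_{wb}\delta_{wb}=\sum(c^+_b-c^-_b)\delta_b=\sum\delta_b^2.\]
As also $\sum\delta_{ub}^2=\sum\delta_b^2$, we get $\sum(\delta_{ub}-\delta_b)^2=0$. So $u$ preserves $\delta$ as well as $c^+$, and hence $c^-_{ub}=c^-_b=c^-_{wb}$. The boxes $ub$ and $wb$ now share a row and a column of $T^-$. Thus $u=w$, and the sign is $+1$. The term with $u=w=1$ shows that the multiple is non-zero.
\end{proof}

\subsection{The toric degeneration}
Let $F$ be the normal fan of the rational polytope $P$ of Theorem \ref{thm:B}, taken with respect to the lattice of vectors in $M$ parallel to $P$. Let $X_F$ be its toric variety, which we understand to be empty if $P$ is empty.

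\begin{thm}\label{thm:degeneration}
We have $\ini_\omega(R)=\CC[S]$, and the $f_T$ with $T$ primitive form a finite SAGBI basis of $R$. There is a flat projective family over $\mathbb A^1$ with fibre $X_F$ over $0$ and fibre $\K$ over every other point.
\end{thm}
\begin{proof}
Refine $\omega$ to a term order. By Lemma \ref{lem:upper} and Proposition \ref{prop:square}, each leading monomial of $R$ is the leading monomial of exactly one $f_T$. So the $f_T$, over all semi-standard pairs, are a vector space basis of $R$. Their initial forms are multiples of distinct monomials and cannot cancel in a linear combination. Hence $\ini_\omega(R)=\CC[S]$, and Theorem \ref{thm:finite}(1) gives the SAGBI basis.

The family is the usual one attached to a SAGBI basis \cite{CHV}. Let $R_{\le e}$ consist of the elements of $R$ whose terms all have weight at most $e$, and put
\[\mathcal R:=\bigoplus_{e\ge0}R_{\le e}\,z^e\subset R[z],\]
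graded by degree in $x$. Induction on $e$ shows that $\mathcal R$ is generated over $\CC[z]$ by the elements $f_T\,z^{\omega(\Mon(T))}$ with $T$ primitive. It is torsion-free over $\CC[z]$, hence flat. Moreover $\mathcal R[z^{-1}]=R[z,z^{-1}]$ and $\mathcal R/z\mathcal R\cong\ini_\omega(R)$. So $\Proj\mathcal R\to\mathbb A^1$ degenerates $\K$ to $\Proj\CC[S]$.

The points of $P_{r_1,nr_2}$ have coordinate sum $r_1$, and those of $P_{r_2,nr_1}$ have coordinate sum $r_2$. By Theorem \ref{thm:finite}(2), $P$ is therefore the slice of $C$ with coordinate sum $r_1r_2$. Choose $m\ge1$ such that $mP$ is a lattice polytope. Since $S=C\cap M$, the part of $\CC[S]$ of degree $hmr_1r_2$ has the lattice points of $hmP$ as a basis, for every $h\ge1$. Thus a Veronese subring of $\CC[S]$ is the semigroup algebra of the cone over $mP$. Its $\Proj$ is the normal toric variety $X_F$ \cite[Theorem 7.1.13]{CLS}.
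\end{proof}

This completes the proof of Theorems \ref{thm:A} and \ref{thm:B}.

\section{Other term orders}\label{sec:orders}
The convention in \cite{K} allows any diagonal term order. For such an order, the initial algebra of $R$ is contained in $\CC[S]$ by Lemma \ref{lem:upper}. Both algebras have the Hilbert function of $R$, so they are equal. Hence the primitive pairs index a SAGBI basis for every diagonal order, and the toric limit is always the same.

For completeness, we check that the polynomials $f_T$ themselves need not be changed. The check adapts the familiar expansion of a Monge matrix in terms of its adjacent $2\times2$ submatrices (see \cite{BKR}). We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ holds, and for $0$ otherwise.

\begin{prop}\label{prop:orders}
For every diagonal term order and every semi-standard pair $T$, we have $\LM(f_T)=\Mon(T)$.
\end{prop}
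\begin{proof}
By Lemma \ref{lem:upper}, $\LM(f_T)=m_{u,w}=\Mon(U)$ for some $u,w$ and some semi-standard pair $U$. On any finite set of monomials, a term order is induced by a weight \cite[Lemma 3.1.1]{HH}. Choose such a weight $\eta$ for the monomials of $f_T$ and of the maximal minors. We regard weights as functions of $(i,j,k)$, and abbreviate $\eta(\Mon(T))$ to $\eta(T)$. Since $\Mon(T)$ occurs in $f_T$, it suffices to prove $\eta(U)\le\eta(T)$.

A \emph{square} is a set of four variables lying in two adjacent rows and two adjacent columns of $X^+$ or $X^-$. It is determined by its top left entry. The \emph{excess} of a weight on a square is the weight of the diagonal minus that of the antidiagonal. To the square $Q$ with top left entry $x^l_{pq}$, attach the weight
\[\rho_Q(i,j,k):=\begin{cases}0&i<l,\\ {[j>p]}\,[k>q]&i=l,\\ {[j>p]}+[k>q]&i>l.\end{cases}\]
Raising $j$ by one adds $[j=p][ik>lq]$ to $\rho_Q$, and raising $k$ by one adds $[k=q][ij>lp]$, where double labels are compared lexicographically. So $\rho_Q$ has excess $1$ on $Q$ and $0$ on all other squares. A weight with all excesses zero is \emph{separable}, meaning of the form $a(i)+a'(j)+a''(k)$, and a separable weight is constant on the monomials of $f_T$. Writing $e_Q$ for the excess of $\eta$ on $Q$, we obtain
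\[\eta(T)-\eta(U)=\sum_Q e_Q\bigl(\rho_Q(T)-\rho_Q(U)\bigr).\]
The following two claims show that every summand is non-negative.

\smallskip
\emph{Claim 1: $\rho_Q(U)\le\rho_Q(T)$.} For a box $b$ of $T$, put
\[\alpha_b:=[\lambda_b\ge Nl+q-p],\qquad\beta_b:=[\mu_b>Nl+p-q].\]
Then $(\alpha_b,\beta_b)$ is $(0,0)$ if $i_b<l$, and $(1,1)$ if $i_b>l$. If $i_b=l$, it is $(1,0)$ when $k_b-q\ge j_b-p$, and $(0,1)$ otherwise. In each case $\rho_Q(i_b,j,k)\le\alpha_b[j>p]+\beta_b[k>q]$ for all $j,k$, with equality at $(j_b,k_b)$. Since $\alpha$ and $\beta$ weakly increase down the columns of $T^+$ and $T^-$ respectively,
\[\rho_Q(U)\le\sum_b\bigl(\alpha_b[j_{ub}>p]+\beta_b[k_{wb}>q]\bigr)
\le\sum_b\bigl(\alpha_b[j_b>p]+\beta_b[k_b>q]\bigr)=\rho_Q(T).\]

\emph{Claim 2: if $e_Q<0$, then $\rho_Q(U)=\rho_Q(T)$.} By symmetry we may assume that $Q$ is a square of $X^+$, so that $p<r_2$. If $q<r_1$, it is also a square of $X^-$. The variable $x^l_{pq}$ lies in column number $c:=(l-1)r_1+q$ of $X^+$ and column number $d:=(l-1)r_2+p$ of $X^-$. As $e_Q<0$, the square cannot be a diagonal block of a maximal minor. For $X^+$, this says that $c<p$ or $nr_1-c<r_2-p$. For $X^-$, when $q<r_1$, it says that $d<q$ or $nr_2-d<r_1-q$.
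\begin{itemize}
\item Suppose $c<p$. Then $q\le c<p\le d$, so $q=r_1$ or $nr_2-d<r_1-q$. Consider a box of type $(i,j,k)$ in any semi-standard pair. Because columns strictly increase, $j>p$ forces $ik>lq$, and if $q<r_1$, then $i>l$ forces $k>q$. So $\rho_Q=[j>p]+[q<r_1][i>l]$ on all such boxes.
\item Suppose $nr_1-c<r_2-p$. Then $r_1-q\le nr_1-c<r_2-p\le nr_2-d$, so $q=r_1$ or $d<q$. Now $ik>lq$ forces $j>p$, and $k>q$ forces $ij>lp$. So $\rho_Q=[k>q]+[i>l]$ on all such boxes.
\end{itemize}
In both cases $\rho_Q$ agrees with a separable weight on the boxes of $T$ and $U$, which proves the claim.
\end{proof}

\section{Examples}\label{sec:examples}
The first example illustrates \eqref{eq:square}. The second shows why the link has to be specified.

\begin{eg}
Take the pair \eqref{eq:example}, so that $N=4$. Call its boxes $a,b,c,d$, in the order of the factors of $x^1_{11}x^2_{12}x^2_{21}x^3_{22}$. The columns of $T^+$ are $(a,c)$ and $(b,d)$, with $\lambda$-values $(4,7)$ and $(9,12)$. The columns of $T^-$ are $(a,b)$ and $(c,d)$, with $\mu$-values $(4,7)$ and $(9,12)$. All of these increase strictly, so only $u=w=1$ reaches the top weight $25+90+90+196=401$.

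For $u=(a\,c)$ and $w=(c\,d)$, each of the three terms in the last line of \eqref{eq:square} equals $-3$. Accordingly, $m_{u,w}=x^1_{21}(x^2_{12})^2x^3_{21}$ has weight $30+180+182=392$. The primitive pairs for dimension vector $(2,2)$ are described in full in \cite{HK}.
\end{eg}

\begin{eg}
Let $n=1$ and $r_1=r_2=3$, and let both tableaux consist of three copies of the column $(11,12,13)$. With the left-to-right link, $f_T=(6\det A_1)^3$.

Suppose instead that the box in row $j$ and column $c$ of $T^+$ is linked to the box in row $j$ and column $c+j \pmod 3$ of $T^-$. Each column of $T^+$ then meets each column of $T^-$ in one box. Let $g$ and $h$ be the involutions that exchange the first two columns of $T^+$ and fix the third, where $g$ preserves rows and $h$ preserves the columns of $T^-$. Both are odd. The substitution $(u,w)\mapsto(guh,wh)$ preserves $m_{u,w}$ and reverses its sign, so the sum in Definition \ref{def:f} is zero for this link. This is the familiar cancellation between even and odd Latin squares of odd order \cite{AT}. Property \eqref{eq:delta} is what excludes it in Proposition \ref{prop:square}.
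\end{eg}

\end{document}
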